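\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[A sharp Bochner theorem]{A sharp Bochner theorem for complete manifolds of negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a complete Riemannian manifold with $-bg\le \Ric\le -g$. Suppose that $M$ has $k$ linearly independent commuting Killing vector fields. We prove that the Cheeger constant of $M$ is at least $\sqrt{k/b}$. No assumption is made on the growth of the fields, on the orbit space or on the sectional curvature. For Einstein metrics the bound is sharp, and so is its extension to nilpotent and noncompact semisimple symmetry groups. This extends Bochner's theorem on the nonexistence of Killing fields from closed manifolds to all complete manifolds with these Ricci bounds and small volume entropy or small bottom of the spectrum.
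\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold. A vector field $X$ is Killing if its flow preserves $g$. Such a field satisfies
\begin{equation}\label{e bochner}
\tfrac12\Delta |X|^2=|\nabla X|^2-\Ric(X,X),
\end{equation}
where $\Delta=\dv\nabla$. By integrating (\ref{e bochner}), Bochner \cite{Bo} proved that a closed manifold of negative Ricci curvature has no nonzero Killing field. Hyperbolic space shows that completeness cannot simply replace compactness. The problem studied in this paper is to decide how large a complete manifold of negative Ricci curvature must be in order to carry Killing fields.

Earlier work on noncompact manifolds goes in two directions. The first one restricts the size of the field. Yorozu \cite{Yo} treated fields in $L^2$, and Yau's Liouville theorem \cite{Y76} covers $L^p$ for $1<p<\infty$. Bounded fields can be excluded by the maximum principle at infinity, as in the recent paper of Salis \cite{Sa}. The second direction restricts the orbit space. B\"ohm-Lafuente \cite{BL,BL2} determined much of the structure of negative Einstein manifolds on which a Lie group acts with compact quotient, and Mart\'inez Wagner \cite{MW} proved a splitting theorem for such actions. We have found no result in the literature that excludes Killing fields of arbitrary growth using only Ricci bounds and the volume growth of $M$, even for Einstein manifolds of polynomial growth.

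We measure the size of $M$ by its Cheeger constant and by the bottom of its spectrum:
\begin{equation*}
h(M)=\inf_{0\le u\in C_c^\infty(M)}\frac{\int_M|\nabla u|}{\int_M u},\qquad
\lambda_0(M)=\inf_{u\in C_c^\infty(M)}\frac{\int_M|\nabla u|^2}{\int_M u^2},
\end{equation*}
where $u\not\equiv0$. By the coarea formula, $h(M)$ is the best constant in the isoperimetric inequality $\mathrm{Area}(\partial\Omega)\ge h\Vol(\Omega)$ for bounded smooth domains. We have Cheeger's inequality \cite{Ch} and, by integrating the isoperimetric inequality for balls, a growth estimate:
\begin{equation}\label{e cheeger}
\lambda_0(M)\ge \frac{h(M)^2}{4},\qquad \Vol B_r(x)\ge e^{h(M)(r-1)}\Vol B_1(x)\quad (r\ge1).
\end{equation}
The classical lower bounds for $\lambda_0$ and $h$, due to McKean \cite{McK} and Yau \cite{Y75}, concern simply connected manifolds of negative sectional curvature. Negative Ricci curvature alone gives no lower bound, since $h(M)=0$ whenever the volume is finite. Our first theorem shows that it gives one as soon as there is a Killing field.

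\begin{thm}\label{thm abelian}
Let $(M,g)$ be complete with $-bg\le\Ric\le-g$. Suppose that $M$ has $k$ commuting Killing fields which are linearly independent over $\bR$. Then
\begin{equation*}
h(M)\ge\sqrt{\frac{k}{b}},\qquad \lambda_0(M)\ge\frac{k}{4b}.
\end{equation*}
\end{thm}

The constants do not depend on the dimension, and the fields may have zeros. For $b=1$, equality holds on the Einstein manifolds $\mathbb H^{k+1}$ and $(\mathbb H^2)^k$, and on their products with closed Einstein manifolds. The case $k=1$ is the extension of Bochner's theorem that we were looking for:

\begin{cor}\label{cor bochner}
Let $(M,g)$ be complete with $-bg\le\Ric\le-g$. Suppose that
\begin{equation*}
\lambda_0(M)<\frac1{4b}\qquad\text{or}\qquad \liminf_{r\to\infty}\frac{\log\Vol B_r(x)}{r}<\frac1{\sqrt b}.
\end{equation*}
Then $M$ has no nonzero Killing field, so $\Iso(M,g)$ is discrete. If $M$ has finite volume, then $\Iso(M,g)$ is finite.
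\end{cor}

The lower Ricci bound plays no role in the closed case, but here it is necessary. In every dimension $n\ge4$ there is a complete manifold of finite volume with $\Ric\le-g$ and a free isometric circle action (Proposition \ref{prop example}).

Theorem \ref{thm abelian} is a special case of a result for nilpotent algebras. To state it we need the following notion.

\begin{defn}
A weighted basis of a Lie algebra $\fn$ is a basis $X_1,\dots,X_k$ together with numbers $w_1\ge\dots\ge w_k>0$ such that
\begin{equation}\label{e weighted}
[X_i,X_j]\in\mathrm{span}\{X_l: w_l\ge w_i+w_j\}\quad\text{for all }i,j.
\end{equation}
For any $k$-tuple $w$ of positive numbers we write
\begin{equation*}
s(w)=\sum_i w_i,\qquad \sigma(w)=\Big(\sum_i w_i^2\Big)^{1/2},\qquad \kappa(w)=\frac{s(w)}{\sigma(w)}.
\end{equation*}
\end{defn}

An algebra with a weighted basis is nilpotent. Conversely, the lower central series provides a weighted basis of any nilpotent algebra.

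\begin{thm}\label{thm nilpotent}
Let $(M,g)$ be complete with $\Ric\ge-bg$, where $b>0$. Let $\fn\neq0$ be a Lie algebra of Killing fields with a weighted basis of weight $w$. Suppose that $\Ric(X,X)\le-|X|^2$ for all $X\in\fn$. Then
\begin{equation*}
h(M)\ge\frac{\kappa(w)}{\sqrt b}.
\end{equation*}
\end{thm}

Every Einstein solvmanifold with $\Ric=-g$ realizes equality (Proposition \ref{prop sharp}). We do not know whether the dependence on $b$ is optimal when $b>1$. As a consequence of the Einstein case, a symmetric space is the smallest Einstein manifold on which its group can act:

\begin{cor}\label{cor symmetric}
Let $S=G/K$ be a symmetric space of noncompact type with $G=\Iso_0(S)$, normalized by $\Ric=-g$. Let $(M,g)$ be complete with $\Ric=-g$, and suppose that the Lie algebra of $G$ embeds in the Lie algebra of Killing fields of $M$. Then $h(M)\ge h(S)$ and $\lambda_0(M)\ge\lambda_0(S)$.
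\end{cor}

For a compact group, Theorem \ref{thm abelian} only detects the rank. For many actions the rank can be replaced by the dimension of the orbits:

\begin{thm}\label{thm compact}
Let $(M,g)$ be complete with $-bg\le\Ric\le-g$. Suppose that a compact connected group of isometries has principal orbits of dimension $k\ge1$, and that these orbits have nonnegative scalar curvature. Then $h(M)\ge\sqrt{k/b}$.
\end{thm}

The condition on the orbits is automatic if they are isotropy irreducible. Equality holds for $SO(k+1)$ acting on $\mathbb H^{k+1}$.

One application concerns the complete K\"ahler-Einstein metric with $\Ric=-g$ on a bounded pseudoconvex domain, constructed by Cheng-Yau \cite{CY} and Mok-Yau \cite{MY}. Munteanu \cite{Mu} proved that $\lambda_0\le\frac{n^2}{2n+2}$ in complex dimension $n$, with equality for the ball. See Cho-Choi \cite{CC} for a recent account of the bottom of the spectrum in K\"ahler geometry. We obtain bounds in the opposite direction which need no regularity of the boundary:

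\begin{cor}\label{cor domain}
Let $\Omega\subset\bC^n$ be a bounded pseudoconvex domain with its complete K\"ahler-Einstein metric, $\Ric=-g$. If $\mathrm{Aut}(\Omega)$ is not discrete, then $\lambda_0(\Omega)\ge\frac14$. If $\Omega$ is a Reinhardt domain, then $\lambda_0(\Omega)\ge\frac n4$, and equality holds for the polydisc.
\end{cor}

The proofs have two parts. The first part is to construct a function $\ell$ with $\Delta\ell\ge s(w)$. For a single Killing field it is $\log|X|$, and in general it is a weighted logarithmic volume of the orbits. This function is not new. Orbit volumes were used in this way by Naber-Tian \cite{NT}. The weighted version is a form of the $\beta$-volume of B\"ohm-Lafuente \cite{BL}, and the algebraic inequality behind it goes back to Heber \cite{He} and Lauret \cite{La}. We include a direct proof, since we must allow zeros of the fields and arbitrary weights.

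If $|\nabla\ell|$ were bounded, the divergence theorem would give an isoperimetric inequality at once. But $|\nabla\ell|$ blows up at the zeros of the fields, and it is not controlled at infinity. B\"ohm-Lafuente combine the inequality for $\Delta\ell$ with Bochner's formula on a compact orbit space, where the second difficulty does not arise.

The second part of the proof avoids any estimate of $|\nabla\ell|$. If $\rho$ is an invariant function, then $\langle\nabla\ell,\nabla\rho\rangle$ is a weighted trace of $\nabla^2\rho$ along the orbits. These directions are tangent to the level sets of $\rho$, so this part of the Hessian survives in the Bochner formula for $|\nabla\rho|$. We start from an almost optimal test function for the Cheeger constant and smooth it by the resolvent of $\Delta$. If the Cheeger constant were too small, the surviving term would make the smoothed function better than optimal. The use of the heat semigroup for isoperimetric estimates follows Ledoux \cite{Le}.

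Section 2 collects facts on Killing fields, invariant integration and the heat semigroup. Section 3 constructs $\ell$. Section 4 derives the isoperimetric inequality from $\ell$. Section 5 contains the examples, and Section 6 proves the results stated above.

\section{Preliminaries}

Throughout, $(M,g)$ is complete and connected, and $\Ric\ge-bg$ with $b>0$.

\subsection{Killing vector fields}
If $X$ is Killing, then $\nabla X$ is skew-symmetric. Hence for Killing fields $X,Y,Z$ we have
\begin{equation}\label{e grad}
\nabla\langle X,Y\rangle=-\nabla_XY-\nabla_YX,
\end{equation}
and the Koszul formula becomes
\begin{equation}\label{e koszul}
2\langle\nabla_XY,Z\rangle=\langle[X,Y],Z\rangle+\langle[X,Z],Y\rangle+\langle[Y,Z],X\rangle.
\end{equation}
The Killing fields form the Lie algebra of the Lie group $\Iso(M,g)$, and every closed subgroup of $\Iso(M,g)$ acts properly.

\subsection{Integration over the orbit space}
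Let $G$ be a closed unimodular subgroup of $\Iso(M,g)$ with Haar measure $d\gamma$. A subset of $M$ is called $G$-compact if it has the form $G\cdot K$ with $K$ compact. For a function $u$ on $M$ which is nonnegative, or continuous with compact support, define
\begin{equation*}
\bar u(x)=\int_G u(\gamma x)\,d\gamma.
\end{equation*}
Since the action is proper, there is a smooth function $\beta\ge0$ with $\bar\beta=1$ whose support meets every $G$-compact set in a compact set. For an invariant function $\varphi$ we put
\begin{equation*}
\int_{M/G}\varphi=\int_M\beta\varphi.
\end{equation*}
Null sets of $M$ do not contribute to this integral.

\begin{lem}\label{lem stokes}
We have $\int_{M/G}\bar u=\int_Mu$. If $Y$ is a smooth invariant vector field with $G$-compact support, then $\int_{M/G}\dv Y=0$.
\end{lem}
\begin{proof}
The Haar measure is invariant under inversion. By Fubini's theorem,
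\begin{equation*}
\int_M\beta\bar u=\int_Mu(y)\int_G\beta(\gamma^{-1}y)\,d\gamma\,dy=\int_Mu.
\end{equation*}
The function $Y\beta$ has compact support, and $\overline{Y\beta}=Y\bar\beta=0$ because $Y$ is invariant. Thus $\int_M\beta\dv Y=-\int_MY\beta=-\int_{M/G}\overline{Y\beta}=0$.
\end{proof}

So we may integrate by parts on $M/G$ whenever one factor has $G$-compact support. Let $\mathcal D_G$ be the set of smooth invariant functions $\rho\ge0$ with $G$-compact support and $\int_{M/G}\rho=1$. Define
\begin{equation*}
h_G=\inf_{\rho\in\mathcal D_G}\int_{M/G}|\nabla\rho|.
\end{equation*}
If $0\le u\in C_c^\infty(M)$ and $\int_Mu=1$, then $\bar u\in\mathcal D_G$ and $|\nabla\bar u|\le\overline{|\nabla u|}$. Lemma \ref{lem stokes} therefore gives
\begin{equation}\label{e hG}
h(M)\ge h_G.
\end{equation}

\subsection{The heat semigroup}
Let $P_t$ be the heat semigroup of $M$. It has a smooth positive symmetric kernel, and it commutes with isometries. We use three standard consequences of $\Ric\ge-bg$, see \cite{Y78,BGL}. First, $P_t1=1$. Second, every bounded Lipschitz function $f$ satisfies
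\begin{equation}\label{e BE}
|\nabla P_tf|\le e^{bt}P_t|\nabla f|.
\end{equation}
Third, the Laplacian comparison theorem bounds $P_t(d(x,\cdot))(x)$ uniformly in $x$ for $t\le2$. Hence
\begin{equation}\label{e displacement}
|P_tf-f|\le C\,\mathrm{Lip}(f)\qquad(0\le t\le2),
\end{equation}
where $C$ depends only on $b$ and $\dim M$.

An invariant function $\varphi\ge0$ equals $\overline{\beta\varphi}$, so $P_t\varphi=\overline{P_t(\beta\varphi)}$. Using Lemma \ref{lem stokes} and $P_t1=1$, we get
\begin{equation}\label{e mass}
\int_{M/G}P_t\varphi=\int_MP_t(\beta\varphi)=\int_{M/G}\varphi.
\end{equation}

\subsection{Invariant cut-off functions}
\begin{lem}\label{lem cutoff}
For all large $j$ there are smooth invariant functions $0\le\eta_j\le1$ with $G$-compact support such that $|\nabla\eta_j|+|\Delta\eta_j|\le C/j$. On any given $G$-compact set we have $\eta_j=1$ when $j$ is large enough.
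\end{lem}
\begin{proof}
Let $r$ be the distance to a fixed orbit. Its sublevel sets are $G$-compact. Put
\begin{equation*}
\chi_j=\min\{1,\max\{0,2-r/j\}\},\qquad u_j=\int_1^2P_t\chi_j\,dt.
\end{equation*}
Then $u_j$ is smooth and invariant, and $\Delta u_j=P_2\chi_j-P_1\chi_j$. By (\ref{e BE}) and (\ref{e displacement}),
\begin{equation*}
|u_j-\chi_j|+|\nabla u_j|+|\Delta u_j|\le C/j.
\end{equation*}
Choose a smooth function $\zeta:\bR\to[0,1]$ which is $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac34,\infty)$. For large $j$, the function $\eta_j=\zeta(u_j)$ is $1$ on $\{r\le j\}$ and $0$ on $\{r\ge2j\}$. The derivative bounds follow from the chain rule.
\end{proof}

\section{Construction of orbit potentials}

The following definition records all that the analysis in Section 4 needs from the group action.

\begin{defn}\label{defn potential}
Let $G$ be a closed unimodular subgroup of $\Iso(M,g)$ and let $w_1,\dots,w_k>0$. An orbit potential of weight $w$ is a continuous invariant function $\ell:M\to[-\infty,\infty)$, smooth where it is finite, with the following property. There is an invariant open set $M_0\subset\{\ell>-\infty\}$ of full measure such that at every $x\in M_0$:
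\begin{enumerate}
\item $\Delta\ell\ge s(w)$.
\item There are orthonormal vectors $e_1,\dots,e_k$ tangent to the orbit of $x$ such that every smooth invariant function $\psi$ satisfies
\begin{equation}\label{e hessian}
\langle\nabla\ell,\nabla\psi\rangle=\sum_iw_i\,\nabla^2\psi(e_i,e_i).
\end{equation}
\end{enumerate}
\end{defn}

The goal of this section is the following pair of propositions.

\begin{prop}\label{prop nil}
Under the assumptions of Theorem \ref{thm nilpotent}, let $G$ be the closure in $\Iso(M,g)$ of the group generated by the flows of $\fn$. Then $G$ is unimodular and has an orbit potential of weight $w$.
\end{prop}

\begin{prop}\label{prop cpt}
The compact group in Theorem \ref{thm compact} has an orbit potential of weight $w_1=\dots=w_k=1$.
\end{prop}

\subsection{Nilpotent groups}
The group $G$ in Proposition \ref{prop nil} is a connected nilpotent Lie group, so it is unimodular. Let $X_1,\dots,X_k$ be the weighted basis and write $[X_i,X_j]=\sum_lc_{ij}^lX_l$. By (\ref{e weighted}),
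\begin{equation}\label{e support}
c_{ij}^l\ne0\quad\Longrightarrow\quad w_l\ge w_i+w_j\ \text{ and }\ l<\min\{i,j\}.
\end{equation}
It follows that the Lie derivative of $X_1\wedge\dots\wedge X_m$ along every $X_j$ is zero. So the functions
\begin{equation*}
v_m=|X_1\wedge\dots\wedge X_m|,\qquad1\le m\le k,
\end{equation*}
are $G$-invariant. Let $M_0=\{v_k>0\}$. All the $v_m$ are positive on $M_0$.

\begin{lem}\label{lem full}
The set $M_0$ has full measure.
\end{lem}
\begin{proof}
Every compact subgroup of the connected nilpotent group $G$ lies in its unique maximal compact subgroup, which is a torus $T$. If $x\notin M_0$, then some nonzero $X\in\fn$ vanishes at $x$. The closure of the flow of $X$ is a nontrivial compact connected group fixing $x$, hence a subtorus of $T$. There are countably many subtori. The fixed set of each nontrivial one is a union of submanifolds of positive codimension, so it is a null set.
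\end{proof}

Fix $x\in M_0$. Apply the Gram-Schmidt process at $x$ to $X_1,\dots,X_k$. This is a triangular change of basis with constant coefficients. It preserves (\ref{e weighted}) and multiplies each $v_m$ by a constant. Therefore, to compute derivatives of $\log v_m$ at $x$, we may assume that $e_i=X_i(x)$ are orthonormal.

\begin{lem}\label{lem volume}
Fix $m$, and let $\epsilon_i=1$ for $i\le m$ and $\epsilon_i=0$ for $i>m$. Then at $x$ we have
\begin{align}
\nabla\log v_m&=-\sum_i\epsilon_i\nabla_{X_i}X_i,\label{e first}\\
\Delta\log v_m&\ge\sum_i\epsilon_i+\frac14\sum_{i,j,l}(c_{ij}^l)^2(\epsilon_l-\epsilon_i-\epsilon_j).\label{e second}
\end{align}
\end{lem}
\begin{proof}
We have $\log v_m=\frac12\log\det(\langle X_i,X_j\rangle)_{i,j\le m}$, and this matrix is the identity at $x$. Formula (\ref{e first}) follows from (\ref{e grad}). Differentiating twice and using (\ref{e bochner}) and (\ref{e grad}), we get
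\begin{equation*}
\Delta\log v_m=\sum_{i\le m}\big(|\nabla X_i|^2-\Ric(X_i,X_i)\big)-\frac12\sum_{i,j\le m}|\nabla_{X_i}X_j+\nabla_{X_j}X_i|^2.
\end{equation*}
By the parallelogram law,
\begin{equation*}
\frac12\sum_{i,j\le m}|\nabla_{X_i}X_j+\nabla_{X_j}X_i|^2=2\sum_{i,j\le m}|\nabla_{X_j}X_i|^2-\frac12\sum_{i,j\le m}|[X_i,X_j]|^2.
\end{equation*}
Extend $e_1,\dots,e_k$ to an orthonormal basis of $T_xM$ and put $\Gamma^i_{pq}=\langle\nabla_{e_p}X_i,e_q\rangle$. This is skew in $p,q$, so
\begin{equation*}
|\nabla X_i|^2-2\sum_{j\le m}|\nabla_{X_j}X_i|^2=\sum_{p,q>m}(\Gamma^i_{pq})^2-\sum_{p,q\le m}(\Gamma^i_{pq})^2.
\end{equation*}
We combine these formulas, use $\Ric(X_i,X_i)\le-1$ at $x$, and drop the nonnegative terms with $p>k$ or $q>k$. This gives
\begin{equation}\label{e three}
\Delta\log v_m\ge m+\frac12\sum_{i,j\le m}|[X_i,X_j]|^2-\sum_{i,p,q\le m}(\Gamma^i_{pq})^2+\sum_{i\le m<p,q\le k}(\Gamma^i_{pq})^2.
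\end{equation}
For $p,q\le k$, formula (\ref{e koszul}) reads $2\Gamma^i_{pq}=c_{pi}^q+c_{pq}^i+c_{iq}^p$. By (\ref{e support}), at most one of the three terms is nonzero, and only $c^i_{pq}$ can be nonzero when $i\le m<p,q$. Put $Q=\sum_{i,j,l\le m}(c_{ij}^l)^2$. The three sums in (\ref{e three}), with their coefficients, are then
\begin{equation*}
\frac12Q,\qquad-\frac34Q,\qquad\frac14\sum_{l\le m<i,j}(c_{ij}^l)^2.
\end{equation*}
Finally, suppose that $c_{ij}^l\ne0$, so that $l<\min\{i,j\}$. Then $\epsilon_l-\epsilon_i-\epsilon_j$ equals $-1$ if $i,j,l\le m$, equals $1$ if $l\le m<i,j$, and equals $0$ otherwise. This proves (\ref{e second}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop nil}]
Put $w_{k+1}=0$ and define
\begin{equation*}
\ell=\log\prod_{m=1}^kv_m^{\,w_m-w_{m+1}},
\end{equation*}
omitting the factors with exponent zero. The exponents are nonnegative and the last one is positive. So $\ell$ is continuous with values in $[-\infty,\infty)$. It is invariant, and it is finite and smooth exactly on $M_0$.

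Multiply (\ref{e first}) and (\ref{e second}) by $w_m-w_{m+1}$ and sum over $m$. This replaces each $\epsilon_i$ by $w_i$. At $x$ we obtain $\nabla\ell=-\sum_iw_i\nabla_{X_i}X_i$ and
\begin{equation*}
\Delta\ell\ge s(w)+\frac14\sum_{i,j,l}(c_{ij}^l)^2(w_l-w_i-w_j)\ge s(w),
\end{equation*}
where we used (\ref{e support}). If $\psi$ is invariant, then $X_i\psi=0$ everywhere. Hence $\nabla^2\psi(X_i,X_i)=-\langle\nabla_{X_i}X_i,\nabla\psi\rangle$, which gives (\ref{e hessian}).
\end{proof}

\subsection{Compact groups}
\begin{proof}[Proof of Proposition \ref{prop cpt}]
Let $G$ be the group. Choose a basis $Z_1,\dots,Z_d$ of its Lie algebra which is orthonormal for a bi-invariant metric, and regard the $Z_i$ as Killing fields. Define $v\ge0$ by
\begin{equation*}
v^2=\sum_{i_1<\dots<i_k}|Z_{i_1}\wedge\dots\wedge Z_{i_k}|^2,
\end{equation*}
and put $\ell=\log v$. The function $v^2$ is smooth and invariant. Let $M_0$ be the union of the principal orbits. It is open and has full measure. On $M_0$, the function $v$ is a positive constant multiple of the volume of the orbit, so the mean curvature vector of the orbits is $-\nabla\ell$. This is (\ref{e hessian}) with $w_i=1$ and any orthonormal basis $e_i$ of the tangent space of the orbit.

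The map $M_0\to M_0/G$ is a Riemannian submersion. Taking the vertical trace of O'Neill's formula for the Ricci tensor \cite[(9.36a)]{Be}, we get
\begin{equation*}
\sum_i\Ric(e_i,e_i)=R_{\mathrm{orbit}}+|A|^2-\Delta\ell,
\end{equation*}
where $R_{\mathrm{orbit}}$ is the scalar curvature of the orbit and $A$ is the integrability tensor. Since $R_{\mathrm{orbit}}\ge0$ and $\Ric\le-g$, we have $\Delta\ell\ge k$ on $M_0$.
\end{proof}

\section{The isoperimetric inequality}

This section contains the main estimate of the paper.

\begin{thm}\label{thm main}
Let $(M,g)$ be complete with $\Ric\ge-bg$, where $b>0$. Suppose that a closed unimodular group $G$ of isometries has an orbit potential of weight $w$. Then $h(M)\ge h_G\ge\kappa(w)/\sqrt b$.
\end{thm}

We write $s,\sigma,\kappa$ for $s(w),\sigma(w),\kappa(w)$. All integrals in this section are taken over $M/G$. For a smooth invariant function $\psi$, define on $M_0$
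\begin{equation*}
E\psi=\langle\nabla\ell,\nabla\psi\rangle.
\end{equation*}
The operator $E$ satisfies the Leibniz rule. By (\ref{e hessian}), it also satisfies
\begin{equation}\label{e E}
(E\psi)^2\le\sigma^2\sum_{i=1}^k|\nabla^2\psi(e_i,\cdot)|^2\le\sigma^2|\nabla^2\psi|^2.
\end{equation}

Fix $0<\tau<1/b$ and $\rho_0\in\mathcal D_G$. Define
\begin{equation*}
\rho=\int_0^\infty e^{-t}P_{\tau t}\rho_0\,dt.
\end{equation*}
This function is positive, bounded and invariant. It solves
\begin{equation}\label{e resolvent}
\rho-\tau\Delta\rho=\rho_0
\end{equation}
in the sense of distributions, so it is smooth. Put $I_0=\int|\nabla\rho_0|$ and $I=\int|\nabla\rho|$. From (\ref{e BE}), (\ref{e mass}) and (\ref{e resolvent}) we get
\begin{equation}\label{e integrable}
\int\rho=1,\qquad I\le\frac{I_0}{1-b\tau},\qquad\int|\Delta\rho|\le\frac2\tau.
\end{equation}
We need two estimates for $E\rho$. The lower bound comes from the inequality for $\Delta\ell$:

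\begin{prop}\label{prop lower}
We have $\int|E\rho|\ge s$.
\end{prop}

The upper bound comes from the lower bound on the Ricci curvature:

\begin{prop}\label{prop upper}
Let $J=\int_{\{\nabla\rho\ne0\}}(E\rho)^2/|\nabla\rho|$. Then
\begin{equation*}
(1-b\tau)I+\frac{\tau}{\sigma^2}J\le I_0.
\end{equation*}
\end{prop}

We postpone their proofs to the two subsections below and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm main}]
By definition, $E\rho$ vanishes at the points of $M_0$ where $\nabla\rho=0$. Proposition \ref{prop lower} and the Cauchy-Schwarz inequality give $s^2\le IJ$. In particular $I>0$, and so $I_0>0$. Proposition \ref{prop upper} now gives
\begin{equation}\label{e key}
(1-b\tau)I+\frac{\tau\kappa^2}{I}\le I_0.
\end{equation}
Let $\eta_j$ be the functions of Lemma \ref{lem cutoff}. The definition of $h_G$ gives $\int|\nabla(\eta_j\rho)|\ge h_G\int\eta_j\rho$, and letting $j\to\infty$ we find $I\ge h_G$. We use this in the first term of (\ref{e key}), and we use (\ref{e integrable}) in the second term. The result is
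\begin{equation*}
(1-b\tau)\big(h_GI_0+\tau\kappa^2\big)\le I_0^2.
\end{equation*}
This holds for every $\rho_0\in\mathcal D_G$. Letting $I_0\to h_G$ with $\tau$ fixed, we get $(1-b\tau)\kappa^2\le b\,h_G^2$. Now let $\tau\to0$ and use (\ref{e hG}).
\end{proof}

\subsection{The lower bound}
First we integrate the inequality for $\Delta\ell$ across the set where $\ell=-\infty$.

\begin{lem}\label{lem weak}
If $\psi\ge0$ is smooth and invariant with $G$-compact support, then $s\int\psi\le\int|E\psi|$.
\end{lem}
\begin{proof}
Choose a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. The function $\ell_j=\chi(\ell+j)$ is zero near $\{\ell=-\infty\}$, so it is smooth on $M$. On $M_0$ we have $\Delta\ell_j\ge s\chi'(\ell+j)$. By Lemma \ref{lem stokes},
\begin{equation*}
s\int\chi'(\ell+j)\psi\le\int\psi\Delta\ell_j=-\int\chi'(\ell+j)E\psi\le\int|E\psi|.
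\end{equation*}
Since $\chi'(\ell+j)$ increases to $1$ almost everywhere, the lemma follows.
\end{proof}

When we apply this to $\eta_j\rho$, there is an error term $\rho\langle\nabla\ell,\nabla\eta_j\rangle$. We have no bound on $\nabla\ell$, but (\ref{e E}) reduces the error to the Hessian of $\eta_j$.

\begin{lem}\label{lem hess}
We have $\int\rho|\nabla^2\eta_j|^2\to0$ as $j\to\infty$.
\end{lem}
\begin{proof}
Write $\eta=\eta_j$. Bochner's formula for functions gives
\begin{equation*}
|\nabla^2\eta|^2\le\tfrac12\Delta|\nabla\eta|^2-\langle\nabla\eta,\nabla\Delta\eta\rangle+b|\nabla\eta|^2.
\end{equation*}
Multiply by $\rho$ and integrate by parts, using Lemma \ref{lem stokes}. Then
\begin{equation*}
\int\rho|\nabla^2\eta|^2\le\int\Big(\tfrac12|\nabla\eta|^2\Delta\rho+\rho(\Delta\eta)^2+\Delta\eta\,\langle\nabla\eta,\nabla\rho\rangle+b\rho|\nabla\eta|^2\Big).
\end{equation*}
The right-hand side is $O(j^{-2})$ by Lemma \ref{lem cutoff} and (\ref{e integrable}).
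\end{proof}

\begin{proof}[Proof of Proposition \ref{prop lower}]
Apply Lemma \ref{lem weak} to $\psi=\eta_j\rho$. Using (\ref{e E}) and $\int\rho=1$, we obtain
\begin{equation*}
s\int\eta_j\rho\le\int\eta_j|E\rho|+\int\rho|E\eta_j|\le\int|E\rho|+\sigma\Big(\int\rho|\nabla^2\eta_j|^2\Big)^{1/2}.
\end{equation*}
Let $j\to\infty$ and use Lemma \ref{lem hess}.
\end{proof}

\subsection{The upper bound}
For $\varepsilon>0$, let $q=(|\nabla\rho|^2+\varepsilon^2)^{1/2}$. The invariance of $\rho$ improves Kato's inequality.

\begin{lem}\label{lem kato}
On $M_0$ we have $|\nabla^2\rho|^2-|\nabla q|^2\ge(E\rho)^2/\sigma^2$.
\end{lem}
\begin{proof}
At a point where $\nabla\rho=0$, both $\nabla q$ and $E\rho$ vanish. At any other point, put $\nu=\nabla\rho/|\nabla\rho|$. Then $|\nabla q|\le|\nabla^2\rho(\nu,\cdot)|$. The vectors $e_i$ are tangent to the orbit and $\rho$ is invariant, so $\nu,e_1,\dots,e_k$ are orthonormal. Therefore
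\begin{equation*}
|\nabla^2\rho|^2\ge|\nabla^2\rho(\nu,\cdot)|^2+\sum_i|\nabla^2\rho(e_i,\cdot)|^2,
\end{equation*}
and the lemma follows from (\ref{e E}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop upper}]
By Bochner's formula,
\begin{equation*}
q\Delta q=|\nabla^2\rho|^2-|\nabla q|^2+\langle\nabla\rho,\nabla\Delta\rho\rangle+\Ric(\nabla\rho,\nabla\rho).
\end{equation*}
Differentiating (\ref{e resolvent}), we get
\begin{equation*}
\tau\langle\nabla\rho,\nabla\Delta\rho\rangle=|\nabla\rho|^2-\langle\nabla\rho,\nabla\rho_0\rangle\ge|\nabla\rho|^2-q|\nabla\rho_0|.
\end{equation*}
Together with Lemma \ref{lem kato} and $\Ric\ge-bg$, this gives on $M_0$
\begin{equation}\label{e pointwise}
(1-b\tau)\frac{|\nabla\rho|^2}{q}+\frac{\tau}{\sigma^2}\frac{(E\rho)^2}{q}\le|\nabla\rho_0|+\tau\Delta q.
\end{equation}
Since $0\le q-\varepsilon\le|\nabla\rho|$, Lemmas \ref{lem stokes} and \ref{lem cutoff} imply
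\begin{equation*}
\Big|\int\eta_j\Delta q\Big|=\Big|\int(q-\varepsilon)\Delta\eta_j\Big|\le\frac{CI}{j}.
\end{equation*}
Multiply (\ref{e pointwise}) by $\eta_j$, integrate, and let $j\to\infty$. The left-hand side is nonnegative, so Fatou's lemma gives
\begin{equation*}
(1-b\tau)\int\frac{|\nabla\rho|^2}{q}+\frac{\tau}{\sigma^2}\int\frac{(E\rho)^2}{q}\le I_0.
\end{equation*}
The proposition follows by monotone convergence as $\varepsilon\to0$.
\end{proof}

\section{Sharpness of the estimates}

\subsection{Einstein solvmanifolds}
An Einstein solvmanifold is a simply connected solvable Lie group with a left-invariant Einstein metric. Symmetric spaces of noncompact type, normalized by $\Ric=-g$, are examples.

\begin{prop}\label{prop sharp}
Let $S$ be an Einstein solvmanifold with $\Ric=-g$. Then $S$ has a Lie algebra of Killing fields with a weighted basis such that $h(S)=\kappa(w)$. If $Y$ is closed with $\Ric=-g$, then also $h(S\times Y)=\kappa(w)$.
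\end{prop}
\begin{proof}
By Lauret \cite{La} and Heber \cite{He}, after changing the group without changing the Riemannian manifold, the Lie algebra has the following form. It is an orthogonal sum $\mathfrak a\oplus\fn$, where $\fn$ is the derived algebra, $\mathfrak a$ is abelian, and $\ad A$ is symmetric for $A\in\mathfrak a$. Moreover, $\ad H$ is positive definite on $\fn$, where $H\in\mathfrak a$ is defined by $\langle H,A\rangle=\tr\ad A$.

Since $\ad H$ is a derivation, an eigenbasis of $\fn$ with the eigenvalues $w_i$ is a weighted basis. The corresponding right-invariant vector fields are Killing and satisfy (\ref{e weighted}). We have
\begin{equation*}
s(w)=\tr\ad H=|H|^2,\qquad\sigma(w)^2=\tr(\ad H)^2=-\Ric(H,H)=|H|^2.
\end{equation*}
Thus $\kappa(w)=|H|$. Peyerimhoff-Samiou \cite{PS} proved that the Cheeger constant of a simply connected solvable Lie group is the maximum of $\tr\ad A$ over unit vectors $A$. This maximum is $|H|$.

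Test functions pulled back from $S$ show that $h(S\times Y)\le h(S)$. The reverse inequality follows from Proposition \ref{prop nil} and Theorem \ref{thm main}.
\end{proof}

For a symmetric space $S=G/K$, the algebra $\fn$ is the nilpotent part of the Iwasawa decomposition of the Lie algebra of $G$, and $H$ is dual to the sum of the positive roots counted with multiplicity. In this case it is classical that the volume entropy is $|H|$ and that
\begin{equation}\label{e symmetric}
\lambda_0(S)=\frac{|H|^2}{4}=\frac{h(S)^2}{4}.
\end{equation}
For $\mathbb H^{k+1}$ and $(\mathbb H^2)^k$, the algebra $\fn$ is abelian of dimension $k$ and all the weights are equal, so $|H|=\sqrt k$. Thus Theorems \ref{thm abelian} and \ref{thm compact} are sharp for $b=1$. The products $\mathbb H^2\times Y$ show that both thresholds in Corollary \ref{cor bochner} are sharp for $b=1$ in every dimension $n\ge4$.

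\subsection{The lower Ricci bound is necessary}
\begin{prop}\label{prop example}
For every $n\ge4$ there is a complete $n$-manifold of finite volume with $\Ric\le-g$ and a free isometric circle action.
\end{prop}
\begin{proof}
Let $m=n-2$. Let $(Y^m,g_Y)$ be a closed manifold of constant negative curvature, scaled so that $\Ric_Y=-\Lambda g_Y$. On $\bR\times S^1\times Y$ consider
\begin{equation*}
g=dt^2+e^{2p(t)}d\theta^2+e^{2f(t)}g_Y.
\end{equation*}
This metric is complete and invariant under rotation in $\theta$. Put $V=e^{p+mf}$. The Ricci tensor is diagonal, and its eigenvalues along the three factors are
\begin{equation*}
R_t=-(\log V)''-(p')^2-m(f')^2,\quad R_\theta=-\frac{(Vp')'}{V},\quad R_Y=-\frac{(Vf')'}{V}-\Lambda e^{-2f}.
\end{equation*}
For a constant $A\ge1$, choose
\begin{equation*}
V=\frac1{1+t^2},\qquad p(t)=A\int_2^t(1+u^2)(\arctan u-\arctan2)\,du,\qquad f=\frac{\log V-p}{m}.
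\end{equation*}
The volume is finite because $V$ is integrable. We have $p\ge0$, $f\le0$ and $R_\theta=-A$. Since $V''/V\ge-2$,
\begin{equation*}
R_Y=\frac{A-V''/V}{m}-\Lambda e^{-2f}\le\frac{A+2}{m}-\Lambda.
\end{equation*}
Next, $(\log V)''=2(t^2-1)/(1+t^2)^2$ is at least $-2$ everywhere and at least $\frac16$ on $[\frac32,\frac52]$. Outside this interval we have $(p')^2\ge3$ if $A$ is large. For such an $A$ we get $R_t\le-\frac16$ everywhere. Now choose $\Lambda$ so large that $R_Y\le-1$. Then $\Ric\le-\frac16g$, and we rescale.
\end{proof}

\section{Proofs of the main results}

\subsection{The isoperimetric estimates}
\begin{proof}[Proof of Theorems \ref{thm abelian}, \ref{thm nilpotent} and \ref{thm compact}]
Theorem \ref{thm nilpotent} follows from Proposition \ref{prop nil} and Theorem \ref{thm main}. Commuting fields form a weighted basis with $w_1=\dots=w_k=1$, and then $\kappa(w)=\sqrt k$. This case, together with (\ref{e cheeger}), gives Theorem \ref{thm abelian}. Theorem \ref{thm compact} follows from Proposition \ref{prop cpt} and Theorem \ref{thm main}, since compact groups are unimodular.
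\end{proof}

\subsection{Discreteness of the isometry group}
\begin{proof}[Proof of Corollary \ref{cor bochner}]
If there is a nonzero Killing field, then $h(M)\ge1/\sqrt b$ by Theorem \ref{thm abelian}. By (\ref{e cheeger}), this contradicts each of the two assumptions. So the Lie algebra of $\Iso(M,g)$ is zero.

Suppose that the volume is finite. The second assumption then holds, and it remains to show that $\Iso(M,g)$ is compact. We compare volumes of unit balls, as in Xu \cite[Section 5.1]{Xu}. Fix $o\in M$. Since the total volume is finite, $\Vol B_1(x)<\Vol B_1(o)$ for all $x$ outside a compact set. Isometries preserve the volume of unit balls, so the orbit of $o$ lies in that compact set. The action is proper, and hence $\Iso(M,g)$ is compact.
\end{proof}

\subsection{Symmetric spaces and pseudoconvex domains}
\begin{proof}[Proof of Corollary \ref{cor symmetric}]
The Iwasawa algebra $\fn$, with the weighted basis of Proposition \ref{prop sharp}, is a Lie algebra of Killing fields on $M$. Theorem \ref{thm nilpotent} gives $h(M)\ge\kappa(w)=h(S)$. The inequality for $\lambda_0$ follows from (\ref{e cheeger}) and (\ref{e symmetric}).
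\end{proof}

\begin{proof}[Proof of Corollary \ref{cor domain}]
The complete K\"ahler-Einstein metric with $\Ric=-g$ is unique \cite{CY}, so the Lie group $\mathrm{Aut}(\Omega)$ acts by isometries. If this group is not discrete, there is a nonzero Killing field. If $\Omega$ is a Reinhardt domain, the coordinate rotations give $n$ linearly independent commuting Killing fields. Both bounds now follow from Theorem \ref{thm abelian} with $b=1$. The polydisc is $(\mathbb H^2)^n$, for which $\lambda_0=n/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Bo} S. Bochner, \emph{Vector fields and Ricci curvature}, Bull. Amer. Math. Soc. 52 (1946), 776--797.

\bibitem{BL} C. B\"ohm and R. A. Lafuente, \emph{Non-compact Einstein manifolds with symmetry}, J. Amer. Math. Soc. 36 (2023), 591--651.

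\bibitem{BL2} C. B\"ohm and R. A. Lafuente, \emph{Non-compact Einstein manifolds with unimodular isometry group}, arXiv preprint, 2023.

\bibitem{Ch} J. Cheeger, \emph{A lower bound for the smallest eigenvalue of the Laplacian}, in Problems in analysis, Princeton Univ. Press, 1970, 195--199.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980), 507--544.

\bibitem{CC} Y.-W. L. Cho and Y.-J. Choi, \emph{Bottom of the spectrum of complete noncompact K\"ahler manifolds}, arXiv:2606.18740.

\bibitem{He} J. Heber, \emph{Noncompact homogeneous Einstein spaces}, Invent. Math. 133 (1998), 279--352.

\bibitem{La} J. Lauret, \emph{Einstein solvmanifolds are standard}, Ann. of Math. 172 (2010), 1859--1877.

\bibitem{Le} M. Ledoux, \emph{A simple analytic proof of an inequality by P. Buser}, Proc. Amer. Math. Soc. 121 (1994), 951--959.

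\bibitem{MW} M. Mart\'inez Wagner, \emph{A splitting theorem for Einstein manifolds with symmetries}, arXiv:2611.09257.

\bibitem{McK} H. P. McKean, \emph{An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature}, J. Differential Geom. 4 (1970), 359--366.

\bibitem{MY} N. Mok and S.-T. Yau, \emph{Completeness of the K\"ahler-Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. 39, Part 1 (1983), 41--59.

\bibitem{Mu} O. Munteanu, \emph{A sharp estimate for the bottom of the spectrum of the Laplacian on K\"ahler manifolds}, J. Differential Geom. 83 (2009), 163--187.

\bibitem{NT} A. Naber and G. Tian, \emph{Geometric structures of collapsing Riemannian manifolds II}, J. Reine Angew. Math. 744 (2018), 103--132.

\bibitem{PS} N. Peyerimhoff and E. Samiou, \emph{The Cheeger constant of simply connected, solvable Lie groups}, Proc. Amer. Math. Soc. 132 (2004), 1525--1529.

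\bibitem{Sa} F. Salis, \emph{A local symmetry forces positivity for projectively induced K\"ahler-Einstein metrics}, arXiv:2611.27345.

\bibitem{Xu} Y. Xu, \emph{The uniqueness of Poincar\'e type extremal K\"ahler metric}, arXiv:2504.08203.

\bibitem{Y75} S.-T. Yau, \emph{Isoperimetric constants and the first eigenvalue of a compact Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. 8 (1975), 487--507.

\bibitem{Y76} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976), 659--670.

\bibitem{Y78} S.-T. Yau, \emph{On the heat kernel of a complete Riemannian manifold}, J. Math. Pures Appl. 57 (1978), 191--201.

\bibitem{Yo} S. Yorozu, \emph{Killing vector fields on complete Riemannian manifolds}, Proc. Amer. Math. Soc. 84 (1982), 115--120.

\end{thebibliography}

\end{document}
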